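\documentclass[11pt,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,paralist}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\Tower}{\textsf{TOWER}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\alloc}{\mathsf{alloc}}
\newcommand{\wand}{\mathrel{-\!\!*}}
\newcommand{\pto}{\hookrightarrow}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\hole}{\Box}

\begin{document}

\title{The Complexity of Prenex Separation Logic\\ over Inductive Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Satisfiability of prenex formulae of Separation Logic is decidable,
though not elementary, on heaps with one selector, and undecidable on
heaps with two. We determine its status on every data structure that
can be specified by inductive predicates, with any number of selectors
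and no restriction on the rules. First, we prove that the problem is
decidable if and only if the data structure has bounded treewidth.
Second, we show that there is nothing between elementary complexity
and \Tower-completeness: a decidable problem is \Tower-complete exactly
when the data structure contains all trees as subdivisions of uniformly
bounded length. Finally, the case that applies can be computed from the
rules. The \Tower\ upper bound holds for monadic second order logic,
and all lower bounds are unconditional.
\end{abstract}

\section{Introduction}

Separation Logic ($\SL$) \cite{IO01,Rey02} is an assertion language for
programs that manipulate pointers. It extends first order logic over
the heap with a separating conjunction $*$, which splits the heap, and
a magic wand $\wand$, which extends it. Data structures are specified
by user-defined inductive predicates. Many verification conditions then
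take the form $P(\mathbf x)\models\varphi$, where $P$ is such a
predicate and $\varphi$ is a weakest precondition, built with
quantifiers and both connectives.

With quantifiers under the magic wand, satisfiability is undecidable
even if each cell has a single selector \cite{BDL12}. Echenim, Iosif
and Peltier \cite{EIPa} therefore studied \emph{prenex} formulae, in
which all quantifiers come first. They showed that satisfiability is
decidable, but not elementary, with one selector. With two selectors it
is undecidable, already for the prefix $\exists^*\forall^*$ \cite{EIPb}.

These results concern arbitrary heaps. The heaps of a program have a
known shape, and most shapes need several selectors. The question for
verification is thus on which data structures prenex $\SL$ is
decidable, and at what cost. For a system of rules $\Delta$ and a
predicate $P$, let $\Sat(\Delta,P)$ be the following problem: given a
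prenex formula $\varphi$, is $P(\mathbf x)\wedge\varphi$ satisfiable?
Prenex formulae are closed under negation, so this is the complement of
the entailment problem above. As usual with inductive definitions, the
set of locations is infinite.

Call $P$ \emph{universal for trees} if there is an $r$ such that every
finite tree occurs in some model of $P$, with its edges replaced by
paths of length at most $r$. In this paper we classify all the problems
$\Sat(\Delta,P)$, by showing that:
\begin{compactenum}
\item if $P$ is not universal for trees, the problem is elementary;
\item if $P$ is universal for trees and its models have bounded
  treewidth, the problem is \Tower-complete;
\item if the models of $P$ have unbounded treewidth, the problem is
  undecidable.
\end{compactenum}
Exactly one case applies, and it can be computed from $\Delta$ and $P$
(Theorem~\ref{thm:main}). The rules may contain dangling pointers,
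disconnected parts, equalities and disequalities.

Doubly linked lists, and binary trees with parent pointers and linked
leaves, have bounded degree and fall in the first case. Unranked trees
with first-child, next-sibling and parent pointers fall in the second.
Lists whose cells carry one unconstrained pointer fall in the third.
The set of all heaps with $k$ selectors is defined by
\[
H\Leftarrow\emp,\qquad
H\Leftarrow\exists x\exists y_1\dots\exists y_k\,.\;x\mapsto(y_1,\dots,y_k)*H .
\]
It falls in the second case for $k=1$ and in the third for $k\geq2$.
The decidability and nonelementarity theorems of \cite{EIPa}, for
infinite universes, are thus one instance of the classification.

Treewidth entered the study of $\SL$ with Iosif, Rogalewicz and Simacek
\cite{IRS13}. They gave syntactic conditions under which the models of
a predicate have bounded treewidth and are definable in monadic second
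order logic ($\MSO$), so that Courcelle's theorem \cite{CE12} applies.
Bozga, Bueri, Iosif and Zuleger \cite{BBIZ} proved that treewidth
boundedness is decidable for a separation logic of relations. We claim
no novelty for deciding this property, and we borrow their view of
models as fusions of canonical structures.

The classical theorems on treewidth do not yield the frontier between
cases 2 and 3. Courcelle's theorem needs an $\MSO$-definable or
context-free class, and inductive predicates are not $\MSO$-definable in
general \cite{IZ23}. A definable fragment is given in \cite{BIZ24}. The
closure of a context-free set of connected structures under fusion is
context-free when its treewidth is bounded \cite{BIZ25}, but here we
must also respect the numbers of components that a derivation produces
and the disequalities between them. In the other direction, Seese's
theorem \cite{Seese91} relies on set quantifiers, which prenex $\SL$
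lacks. For instance, the unlabelled square grids have unbounded
treewidth and a decidable first order theory.

The frontier between cases 1 and 2 is related to the \emph{tree rank}
of Gajarsk\'y, Pilipczuk, Soko{\l}owski, Stamoulis and Toru\'nczyk
\cite{GPSST}, who study model checking rather than satisfiability.
Their lower bound needs closure under subgraphs and a complexity
assumption, and it leaves a gap between bounded and elementarily bounded
tree rank. We show that the gap is empty for inductive predicates, and
we prove a lower bound that needs neither hypothesis.

\section{Preliminaries}

Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. The class \Tower\ consists
of the problems decidable in time $\tow(p(n))$ for an elementary
function $p$. Completeness is with respect to elementary many-one
reductions \cite{Schmitz16}.

\subsection{Graphs and Classical Logics}

All relation symbols are unary or binary. The \emph{graph} of a
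structure has an undirected edge between any two distinct related
elements. A graph \emph{contains $W$ at scale $r$} if it has a subgraph
obtained from the graph $W$ by replacing each edge with a path of length
at most $r$. A class is \emph{universal for trees} (\emph{for graphs})
if, for some $r$, every finite tree (graph) is contained at scale $r$ in
one of its members.

The \emph{$q$-type} of a structure, in first order logic ($\FO$) or in
$\MSO$, is the set of sentences of quantifier rank at most $q$ that it
satisfies. We use the following standard facts \cite{EF95,Mak04}.
\begin{compactenum}[(T1)]
\item Over $n$ symbols, the number of $q$-types is bounded by a tower of
  $O(q+1)$ twos topped by $n+q$.
\item If two structures share only elements named by constants, their
  $q$-types determine the $q$-type of their union.
\item If $c$ bounds the number of $q$-types, then $c$ disjoint copies of
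  a structure have the same $q$-type as any larger finite number of copies.
\item (Gaifman \cite{Gai82}.) There is an elementary function $g$ such
  that the $\FO$ $q$-type of a relational structure is determined by the
  truth values of the statements ``there are $j$ elements, pairwise at
  distance more than $2\rho$, whose pointed balls of radius $\rho$
  satisfy $\psi$'', where $j$, $\rho$ and the rank of $\psi$ are at most
  $g(q)$.
\end{compactenum}
The bound in (T4) comes from the proof in \cite[Section 2.5]{EF95}, which
uses radii $7^j$ and raises the rank by an elementary amount in each of
$q$ rounds.

\subsection{Separation Logic}

Fix $k\geq1$ and a countably infinite set of locations. A \emph{heap} is
a finite partial map from locations to $k$-tuples of locations. The
elements of its domain are \emph{allocated}, and are also called
\emph{cells}. A \emph{store} maps variables to locations. The formulae of
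$\SL^k$ are built from $\top$, $\emp$, $x\approx y$ and
$x\mapsto(y_1,\dots,y_k)$ with boolean connectives, first order
quantifiers, $*$ and $\wand$. The atom $\emp$ describes the empty heap,
and $x\mapsto\mathbf y$ the heap whose only cell is $x$, with content
$\mathbf y$. A heap satisfies $\varphi*\psi$ if it is a disjoint union of
a model of $\varphi$ and a model of $\psi$. It satisfies
$\varphi\wand\psi$ if its union with any disjoint model of $\varphi$
satisfies $\psi$.

We write $x\pto\mathbf y$ for $x\mapsto\mathbf y*\top$. The formulae
$\alloc(x)$ and $|h|\geq n$ state that $x$ is allocated and that there
are at least $n$ cells.

\begin{lemma}[\cite{EIPb}]\label{lem:test}
From a quantifier-free $\SL^k$ formula one can compute, in elementary
time, a boolean combination of formulae $x\approx y$, $x\pto\mathbf y$,
$\alloc(x)$ and $|h|\geq n$ that is equivalent to it over infinite
universes.
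\end{lemma}

We view a heap as a structure with relations $F_1,\dots,F_k$, where
$F_i(a,b)$ means that the $i$-th field of $a$ is $b$. Such a pair is a
\emph{pointer}. By Lemma~\ref{lem:test}, prenex formulae translate into
$\FO$ in elementary time. Conversely, $F_i(x,y)$ is expressed by
$\exists\mathbf z\,.\,x\pto\mathbf z\wedge z_i\approx y$, so every $\FO$
formula has a prenex $\SL^k$ equivalent of polynomial size. We may
therefore take the input of $\Sat(\Delta,P)$ to be an $\FO$ sentence with
constants for $\mathbf x$.

A heap is a finite structure padded with infinitely many isolated
locations. By (T2), the $q$-type of the finite structure determines that
of the heap. To evaluate an $\MSO$ sentence of rank $q$, it is enough to
pad with $2^q$ locations. We leave the padding implicit.

\subsection{Inductive Definitions}

A \emph{system} $\Delta$ is a finite set of rules
$A(x_1,\dots,x_n)\Leftarrow\exists\mathbf y\,.\,\phi\wedge\xi$. Here
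$\phi$ is a possibly empty separating conjunction of points-to atoms and
predicate atoms, $\xi$ is a conjunction of equalities and disequalities,
and all free variables are among the distinct parameters $x_1,\dots,x_n$.
Predicates have their least fixed point semantics.

A \emph{derivation} $T$ of $A$ is a finite tree labelled with rules. The
root has a rule for $A$, and each node has one child for each of its
predicate atoms, with a rule for that predicate. The subtree at $\alpha$
is written $T_\alpha$. Rename the variables of different nodes apart, and
identify the parameters of each child with the arguments of the
corresponding atom. The resulting classes of variables are the
\emph{vertices} of $T$.

A system with a set of \emph{start} predicates is \emph{normal} if:
\begin{inparaenum}[(i)]
\item it has no equalities and no disequality $x\not\approx x$;
\item the arguments of each predicate atom are distinct;
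\item no derivation allocates a vertex twice; and
\item every predicate occurs in a derivation of a start predicate.
\end{inparaenum}

\begin{proposition}\label{prop:normal}
From $\Delta$ and $P$ one can compute a normal system such that the
models of $P(\mathbf x)$ are those of the start predicates. Each start
predicate specifies which of its parameters stands for each variable of
$\mathbf x$.
\end{proposition}
\begin{proof}
Replace each $A$ by predicates $A_{\equiv,Y}$, with one parameter for
each class of an equivalence $\equiv$ on the positions of $A$. The set
$Y$ lists the parameters to be allocated. Collapse the variables of each
rule in all possible ways, and annotate its predicates in all ways that
match the collapse. Keep the result if its equalities have become
trivial, no disequality has become $x\not\approx x$, the sets of variables
allocated by its atoms are disjoint, and the parameters in their union
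form the set $Y$ of the head. Delete the trivial equalities and the
useless predicates. The start predicates are the remaining $P_{\equiv,Y}$.

A vertex allocated twice would violate disjointness at the lowest common
ancestor of the two atoms. Collapsing variables creates no new models.
Each old model is recovered by collapsing, at every node, the variables
that have the same value. \qed
\end{proof}

From now on $\Delta$ is normal, and \emph{constants} are numbers
computable from $\Delta$. Let $w\geq2$ bound the number of variables and
the number of predicate atoms of each rule.

The \emph{canonical structure} $K(T)$ consists of the vertices of $T$ and
the pointers given by its points-to atoms. Paths and connected sets refer
to the graph of these pointers. The disequalities form a second graph on
the same vertices. A \emph{fusion} is an equivalence $\sim$ on vertices
such that no class contains two allocated vertices, or both ends of a
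disequality. Up to isomorphism, the models of $P$ are the quotients
$K(T)/{\sim}$, where $T$ derives a start predicate and $\sim$ is a fusion.
The parameters of the root are named by constant symbols.

The \emph{support} of a vertex is the set of nodes at which it is a
variable, and the support of a set of vertices is the union of their
supports. The support of a connected set is a connected set of nodes. A
vertex is a parameter of a non-root node $\alpha$ iff its support contains
$\alpha$ and its parent. The variables of the nodes form a tree
decomposition, so $K(T)$ has treewidth less than $w$. If we order the
vertices by the depth of the top of their support, then
\begin{equation}\label{eq:deg}
\text{each vertex has disequalities with fewer than $w$ earlier vertices.}
\end{equation}
In particular, any $n$ vertices span at most $wn$ disequalities.

\section{Leaks, Bridges and Forks}

The classification rests on three patterns. A \emph{context} is a
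derivation in which some predicate atoms, the \emph{holes}, are left
unexpanded. Its vertices are \emph{inner} if they are not parameters of the
root or of a hole. A \emph{loop} is a context with one hole, which carries
the same predicate as the root. We write $L[Z]$ for $L$ with $Z$ in its
hole, and $L^n$ for $n$ nested copies of $L$.

The \emph{shift} of a loop maps $j$ to $j'$ if the $j$-th parameter of the
hole is the $j'$-th parameter of the root. It is a partial injection, and
the shift of $L^n$ is its $n$-th power. Hence the shift of some power of
$L$ is the identity on its domain.

\begin{definition}\label{def:patterns}
A \emph{leak} is a loop with a pointer from an inner vertex to an
unallocated inner vertex. A \emph{bridge} is a loop with a path of inner
vertices between two distinct unallocated vertices.

A \emph{fork} consists of a context $D$ with two holes, whose root and
holes carry the same predicate $A$, a derivation $Z$ of $A$, a set $I$ of
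positions of $A$ and a position $i\in I$, such that:
\begin{compactenum}[(a)]
\item the root and the first hole have the same $j$-th parameter, for all
  $j\in I$;
\item in $D[\hole,Z]$, a path $\pi$ of positive length leads from the
  $i$-th parameter of the root to the $i$-th parameter of the second hole;
\item no vertex of $\pi$ except the first is a parameter of the root, and
  any parameter of the second hole that lies on $\pi$ has its position in $I$.
\end{compactenum}
\end{definition}

Every bridge is a leak, as the first edge of its path shows. Intuitively,
a leak produces arbitrarily many dangling pointers, and a bridge produces
them in connected pairs. In a fork, the first hole gives more neighbours
to a vertex, and the second hole lets a nearby vertex do the same.

\begin{proposition}\label{prop:meta}
The existence of each of the three patterns is decidable.
\end{proposition}
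\begin{proof}
A pattern is given by a derivation with two or three marked nodes.
Derivations form a regular set of trees. A set of vertices is coded by $w$
sets of nodes, one for each variable position. With this coding, the
conditions of Definition~\ref{def:patterns} are expressible in $\MSO$,
which is decidable on finite trees \cite{TW68}. \qed
\end{proof}

All three patterns will be found by means of the next lemma.

\begin{lemma}\label{lem:loop}
There is a function $\ell(x)\leq2^{(x+2)^{O(1)}}$ with the following
property. Let $X$ be a set of at most $x$ vertices of a derivation $T$, and
let $\mathcal C$ be a family of at least $\ell(x)$ disjoint nonempty
connected sets of vertices. Then there are $C\in\mathcal C$, a node $\alpha$
and a proper descendant $\alpha'$ with the same predicate, such that:
\begin{compactenum}
\item the support of $C$ lies in $T_\alpha\setminus T_{\alpha'}$, and $C$
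  contains no parameter of $\alpha$ or $\alpha'$;
\item a vertex of $X$ that is a parameter of one of $\alpha,\alpha'$ is a
  parameter of the other, at the same position;
\item a vertex adjacent to every member of $\mathcal C$ is a parameter of
  $\alpha$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $n=|\Delta|(x+1)^w+1$ and $\ell(x)=(2w)^{2n}$. Let $\nu(\beta)$ be the
number of members of $\mathcal C$ whose support lies in $T_\beta$. Each node
belongs to at most $w$ of the supports. So if $\nu(\beta)\geq2w$, then
$\beta$ has a child $\beta'$ with $\nu(\beta')\geq\nu(\beta)/2w$. Descending
in this way from the root $\alpha_0$, we meet a value of $\nu$ in each
interval $[(2w)^{2j},(2w)^{2j+1})$ with $0\leq j<n$. This gives nodes
$\alpha_1,\dots,\alpha_n$ along a branch such that $\nu(\alpha_n)\geq1$ and
$\nu(\alpha_j)>\nu(\alpha_{j+1})+w$ for $0\leq j<n$. At most $w$ supports
contain $\alpha_{j+1}$, so some support lies in
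$T_{\alpha_j}\setminus T_{\alpha_{j+1}}$.

By the choice of $n$, two nodes $\alpha=\alpha_j$ and $\alpha'=\alpha_l$ with
$1\leq j<l$ have the same predicate and satisfy 2. Take $C$ with support in
$T_{\alpha_j}\setminus T_{\alpha_{j+1}}$. This support contains neither
$\alpha'$ nor the parent of $\alpha$, which gives 1. A vertex adjacent to every
member of $\mathcal C$ has a support that meets both $T_{\alpha_n}$ and the
complement of $T_{\alpha_1}$, which gives 3. \qed
\end{proof}

\begin{lemma}\label{lem:hit}
There is a constant $s$ such that, for every derivation $T$:
\begin{compactenum}
\item if $\Delta$ has no leak, at most $s$ unallocated vertices of $K(T)$ are
  targets of pointers;
\item if $\Delta$ has no bridge, there is a set $S$ of at most $s$ vertices,
  including the parameters of the root, such that each component of $K(T)-S$
  has at most one unallocated vertex.
\end{compactenum}
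\end{lemma}
\begin{proof}
A cell has at most $k$ targets. So $k\ell(0)$ unallocated targets give
$\ell(0)$ disjoint pointers to unallocated vertices, and Lemma~\ref{lem:loop}
gives a leak.

For 2, consider the paths between two distinct unallocated vertices. By
Lemma~\ref{lem:loop}, no $\ell(0)$ of them are disjoint, so no $\ell(0)$ of
them have disjoint supports. Pick a support whose top is deepest, mark this
top, discard the supports containing it, and repeat. The supports picked are
disjoint, so fewer than $\ell(0)$ nodes get marked. Each path contains a
variable of a marked node. Let $S$ consist of these variables and the
parameters of the root. \qed
\end{proof}

\section{Without Bridges, Satisfiability is Decidable}\label{sec:dec}

In this section $\Delta$ has no bridge, and types are $\MSO$ types. We fix a
rank $q\geq1$, and call a number \emph{bounded} if it is at most $\tow(O(q))$.
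By (T1), there are boundedly many types of rank $O(q)$ over a signature of
bounded size.

Our goal is to replace any model by one of bounded size with the same $q$-type.
The derivation cannot simply be pumped down, because the fusion may identify
vertices from arbitrary places in it. Instead we take the model apart, shrink
the derivation subject to linear equations, and assemble the parts in a new way.

\subsection{Encoding a Fusion by a Forest}

Let $K=K(T)$, let $\sim$ be a fusion, and let $S$ be given by
Lemma~\ref{lem:hit}. The \emph{blocks} are the components of $K-S$ and the
singletons of $S$. Suppose that boundedly many classes of $\sim$ are
\emph{marked}, including all those that meet $S$. The \emph{encoding} $\A$ is
the following structure on the vertices of $K$.
\begin{compactitem}
\item It keeps the pointers between vertices outside $S$. For each $v\in S$ and
  each $i$, it has unary predicates for ``is $v$'', ``has $v$ in field $i$'' and
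  ``is field $i$ of $v$''.
\item It has a unary predicate for each marked class.
\item Each unmarked class has a \emph{representative}, which is its allocated
  vertex if there is one. An edge of a new relation $f$ goes from every other
  member to the representative. These members are unallocated, so at most one
  $f$-edge leaves each block.
\item On each cycle formed by blocks and $f$-edges, one $f$-edge is deleted. Its
  source and its target receive the unary predicates \emph{tail} and \emph{head}.
\end{compactitem}
The source $d$ of a remaining $f$-edge is a \emph{plug}, \emph{attached} to the
target of that edge. The blocks now form a forest, whose roots are the blocks
without a plug. A tree of this forest contains either one head and one tail, the
latter in its root, or neither.

The fusion is generated by the marked classes, the $f$-edges, and the pairs of a
tail and a head in the same component of $\A$. Thus $\sim$ and the pointers of $K$
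are defined in $\A$ by $\MSO$ formulae of constant rank. For some $q'=q+O(1)$, the
$q'$-type of $\A$ therefore determines the $q$-type of $K/{\sim}$.

\begin{proposition}\label{prop:tw}
The models of $P$ have treewidth at most $w+s$.
\end{proposition}
\begin{proof}
Mark only the classes that meet $S$, and delete them from $K/{\sim}$. What remains
is obtained from graphs of treewidth less than $w$ by gluing them along a forest at
single vertices, and then making at most one more identification per tree. \qed
\end{proof}

For a plug $d$, let $\A_d$ be the substructure formed by the block of $d$ and all
blocks below it, with $d$ as a constant. The \emph{type of $d$} is the $q'$-type of
$\A_d$. By (T2) and (T3), there is a bounded $c\geq1$ with the following property.
There are at most $c$ types of plugs, and the type of $\A_d$ depends only on the
block of $d$ and on how many plugs of each type, counted up to $c$, are attached to
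each of its vertices. (Apply (T3) with the plugs marked by a unary predicate.) The
same holds for $\A$ and the root blocks.

\subsection{Replacing Disequalities by Colours}

A new assembly of the blocks could violate disequalities. The next lemma provides a
colouring that prevents this.

\begin{lemma}\label{lem:colour}
The fusion $\sim$ can be changed, without changing the $q$-type of $K/{\sim}$, so that:
\begin{compactenum}
\item all but boundedly many classes have bounded size;
\item there is a colouring $\chi$ of $K$, with boundedly many colours, that is constant
  on each class and gives different colours to the ends of each disequality.
\end{compactenum}
\end{lemma}
\begin{proof}
Mark only the classes that meet $S$. The \emph{profile} of a representative gives the
number of plugs of each type attached to it, counted up to $c$. There are at most
$p=(c+1)^c$ profiles. Put $\kappa=2+c^2+p$ and $M=8w\kappa+2w$. For each profile shared
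by at least $M$ representatives, choose $M$ of them, called its \emph{depots}. We shall
move almost all surplus plugs to depots.

At each representative and for each type, declare $c$ of the attached plugs
\emph{essential}, or all of them if there are fewer. A nonessential plug $d$ is
\emph{pinned} if $\A_d$ contains a depot. A plug is \emph{movable} if it is neither
essential nor pinned, and the profile of its representative has depots. The \emph{core}
of a class is the class without its movable plugs.

At most $pM$ pinned plugs are attached to any one representative, since their subtrees
are disjoint. Moreover, at most $pM$ pinned plugs in total are attached to depots.
Indeed, let $d$ be such a plug and take a depot of least depth in $\A_d$. Then $d$ is the
first plug attached to a depot on the way from that depot to the root, so the depot
determines $d$. Besides essential and pinned plugs, the core of a depot contains only the
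depot and possibly a tail. The $M$ cores of the depots of one profile thus have at most
$M(2+c^2)+pM=M\kappa$ vertices together.

Fix a profile with depots, and consider the movable plugs attached to representatives of
this profile. Call such a plug \emph{exceptional} if it has disequalities with at least
$M/2$ of these $M$ cores. If there are $e$ exceptional plugs, then
$eM/2\leq w(e+M\kappa)$ by (\ref{eq:deg}). As $M\geq4w$, this gives $e\leq4w\kappa$. We
leave the exceptional plugs where they are. For each of the other plugs, there are more
than $M/2-4w\kappa=w$ depots whose class contains no exceptional plug and whose core has
no disequality with it. We attach these plugs to such depots one at a time, in the order
of (\ref{eq:deg}), avoiding the depots given to their earlier neighbours in the
disequality graph. Plugs are unallocated, so the result, over all profiles, is a fusion.

No plug between a depot and its root has moved, so the blocks still form a forest. If
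$\A_d$ contains a head, then $d$ is the only plug of its type at its representative, and
is essential. So every head stays in the tree of its tail, and the new structure encodes
the new fusion. A plug only moves between representatives that both keep $c$ essential
plugs of its type. By induction from the leaves of the new forest, all plugs keep their
types and all representatives keep their profiles. Hence $\A$ keeps its $q'$-type.

Call a class \emph{large} if it is marked, or its representative is a depot, or the
profile of its representative has no depots. There are at most $s+pM$ large classes. Every
other class has at most $\kappa'=2+c^2+pM+4w\kappa$ vertices, which proves 1. Any $n$ of
those other classes span at most $w\kappa'n$ disequalities. So they can be coloured
greedily with $2w\kappa'+1$ colours. Giving each large class a colour of its own proves 2.
\qed
\end{proof}

\subsection{A Small Model Property}

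Suppose that the vertices of a derivation carry labels, and that each label comes with a
\emph{gadget}, a finite structure with a distinguished element. Let $K^+(T)$ be $K(T)$
with its labels and disequalities, and with a fresh copy of the appropriate gadget glued
to each vertex.

\begin{lemma}\label{lem:parikh}
Let $q''=O(q)$, and let the number of labels and the signature be bounded. Suppose that
the numbers of occurrences of the labels in $T$ satisfy a system of linear equations of
bounded size. Then some labelled derivation $T'$ of bounded size, with the same root
predicate, satisfies the equations and is such that $K^+(T')$ and $K^+(T)$ have the same
$q''$-type.
\end{lemma}
\begin{proof}
Annotate the predicate at each node $\alpha$ with the labels of its parameters and with
the $q''$-type of $K^+(T_\alpha)$. In this type the parameters are constants and receive
no gadgets. The annotated and labelled rules that occur in $T$ form a system of bounded
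size. By (T2), each of its derivations has the type written at its root.

Read this system as a context-free grammar, in which a rule emits a counting symbol and
the labels of its existential variables. Its Parikh image is defined by an existential
Presburger formula of polynomial size \cite{VSS05}. The conjunction of this formula with
the equations is satisfied by $T$. It therefore has a solution whose values are
exponential in its size \cite{Pap81}, and this solution gives $T'$. \qed
\end{proof}

\begin{lemma}\label{lem:small}
Every model of $P$ has the same $q$-type as a model $K(T')/{\sim'}$ of $P$ with $T'$ of
bounded size.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:colour}. Mark the classes that meet $S$ and the boundedly many
classes excluded by its first item. Let $\A$ be the resulting encoding, expanded with
$\chi$. We may assume that its $q'$-type also expresses that $\chi$ is constant on classes
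and that no class has two allocated vertices.

Label each vertex with its unary predicates in $\A$, with its type if it is a plug, and with
the multiset of types of the plugs attached to it. We call the elements of this multiset
\emph{sockets}. Unmarked classes have bounded size, so there are boundedly many labels. The
gadget of a label has, for each socket, a copy of a fixed structure $\A_d$ of that type,
joined to the vertex by an $f$-edge. A fresh predicate distinguishes the elements added by
gadgets. The equations say that each type has as many plugs as sockets.

The structure $K^+(T)$ has the following properties, where blocks consist of vertices of the
derivation only. They are expressible with rank $q''=q'+O(1)$, by relativising the sentences
that define types.
\begin{compactenum}[(a)]
\item The labels name the vertices of $S$, among them the root parameters, and record their
  pointers correctly. Each block has at most one plug. The ends of each disequality have
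  different colours.
\item The block of each plug, together with its gadgets, has the type written on the plug.
\item The blocks without plugs, together with their gadgets, have the $q'$-type of $\A$.
\item Each block is the last term of a sequence $B_0,\dots,B_n$ of blocks such that $B_0$ has
  no plug and each $B_j$ with $j<n$ has a socket of the type of the plug of $B_{j+1}$.
\end{compactenum}
In (b) and (c) the structures are read in the signature of $\A$, without the pointers
incident with $S$. Lemma~\ref{lem:parikh} gives a derivation $T'$ of bounded size that
satisfies the equations and (a)--(d).

We assemble its blocks by an exchange argument, in the manner of \cite{Esp97,VSS05}. By the
equations, there is a type-preserving bijection from plugs to sockets. Choose one with the
fewest cycles of blocks. Call a block \emph{grounded} if following the plugs from it leads to
a block without a plug. If a grounded and an ungrounded block have plugs of the same type,
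then exchanging their sockets grounds the second block and creates no cycle.

Suppose there is a cycle, and take a sequence as in (d) that ends on it. The block $B_0$ is
grounded. If $B_j$ is grounded, so is the block plugged into the socket mentioned in (d), and
at most one exchange grounds $B_{j+1}$. In the end $B_n$ is grounded. A cycle has disappeared
and none has been created, a contradiction.

The bijection thus defines $f$-edges that arrange the blocks of $K(T')$ in a forest. Let $\A'$
be the resulting structure, in the signature of $\A$. By (b), (T2) and induction from the
leaves, each plug of $\A'$ has the type written on it. By (c), $\A'$ has the $q'$-type of $\A$.
Let $\sim'$ be the equivalence decoded from $\A'$. Its classes are monochromatic and contain at
most one allocated vertex each. By (a), it is a fusion of $K(T')$, and $K(T')/{\sim'}$ has the
required $q$-type. \qed
\end{proof}

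\begin{theorem}\label{thm:dec}
If $\Delta$ has no bridge, then satisfiability of $\MSO$ sentences on the models of $P$ is in
\Tower, and so is $\Sat(\Delta,P)$. The procedure is uniform in $\Delta$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:small}, it suffices to evaluate the sentence on all quotients by fusions of
all derivations up to a size $\tow(O(q))$, which is computable from $\Delta$ and the rank $q$.
\qed
\end{proof}

\section{Without Leaks and Forks, Satisfiability is Elementary}

In this section types are $\FO$ types. A \emph{$(d,r,m)$-tree} in a graph is a copy at scale
$r$ of the complete $m$-ary tree of height $d$. It has at most $r(m+1)^d$ vertices, and is a
single vertex if $d=0$.

\begin{lemma}\label{lem:nofork}
If $\Delta$ has no fork, there are a constant $d$ and an elementary function $m$ such that, for
all $r\geq1$, no canonical structure contains a $(d,r,m(r))$-tree.
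\end{lemma}
\begin{proof}
Let $d$ exceed the number of triples $(A,I,i)$, where $A$ is a predicate, $I$ is a set of its
positions and $i\in I$. Let $m(r)=\ell(dr+1)$. Suppose that $K(T)$ contains a $(d,r,m(r))$-tree
with root $v_0$. We descend in this tree through branching vertices $v_0,\dots,v_{d-1}$.

Let $X_j$ be the set of vertices on the path from $v_0$ to $v_j$. Apply Lemma~\ref{lem:loop} to
$X_j$ and to the $m(r)$ branches below $v_j$, taken without $v_j$. We obtain nodes
$\alpha_j,\alpha'_j$ and a branch $C_j$. Let $v_{j+1}$ be the first branching vertex of $C_j$.
The vertex $v_j$ is a parameter of $\alpha_j$. Associate with $j$ the predicate of $\alpha_j$,
the set of positions at which $\alpha_j$ has a parameter in $X_j$, and the position of $v_j$.
Two indices $j<l$ have the same triple $(A,I,i)$.

The vertex $v_l$ belongs to $C_j$ and is a parameter of $\alpha_l$. Hence $\alpha_l$ lies in
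$T_{\alpha_j}\setminus T_{\alpha'_j}$ and differs from $\alpha_j$. It is not an ancestor of
$\alpha'_j$. Otherwise, the $|I|$ vertices of $X_j$ that are parameters of both $\alpha_j$ and
$\alpha'_j$ would be parameters of $\alpha_l$. Together with $v_l$, this would give $\alpha_l$
more than $|I|$ parameters in $X_l$.

Let $D$ be the context with root $\alpha_j$, first hole $\alpha'_j$ and second hole $\alpha_l$.
Let $Z=T_{\alpha_l}$, and let $\pi$ be the path of the tree from $v_j$ to $v_l$. All vertices of
$\pi$ except $v_j$ are in $C_j$. So $\pi$ lies in $D[\hole,Z]$ and meets the parameters of the
root only in $v_j$. Since $\pi$ is included in $X_l$, it meets the parameters of the second hole
only at positions in $I$. This is a fork. \qed
\end{proof}

The combinatorial step in the next proof is the one behind the batched splitter game of
\cite{GPSST}.

\begin{lemma}\label{lem:types}
For each $d$ there are elementary functions $\rho_d$ and $N_d$ with the following property. If
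$r\geq\rho_d(q)$ and $m\geq1$, the finite structures with $k$ binary and $c$ unary relations that
contain no $(d,r,m)$-tree have at most $N_d(q+c+r+m)$ different $q$-types.
\end{lemma}
\begin{proof}
For $d=0$ only the empty structure qualifies. For the step, let
$\rho_{d+1}(q)=\max(g(q),\rho_d(g(q)))$, with $g$ as in (T4). Consider a structure without
$(d+1,r,m)$-trees, and a ball in it of radius at most $g(q)\leq r$. Put $t=r(m+1)^{d+1}$. Call a
vertex \emph{special} if it is the root of a $(d,r,m+t)$-tree inside the ball.

There are at most $(m+1)^r$ special vertices. Otherwise, in a breadth-first search tree of the
ball, the paths from the centre to the special vertices form a tree in which some node $z$ has at
least $m$ children. This gives $m$ paths of length between $1$ and $r$ from $z$ to special
vertices, disjoint except for $z$. Extend them one by one with $(d,r,m)$-trees. This is possible
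because fewer than $t$ vertices are in use at any time, and each of them spoils at most one of the
$m+t$ branches at the root being treated. The result is a $(d+1,r,m)$-tree, a contradiction.

Remove the centre and the special vertices, and record their pointers by new unary predicates on
the rest of the ball. The rest contains no $(d,r,m+t)$-tree. Its $g(q)$-type and the structure
induced on the removed vertices determine the $g(q)$-type of the pointed ball. By induction, there
is an elementary bound $N$ on the number of these types. Each statement in (T4) is given by $j$,
$\rho$ and a set of such types. So there are at most $2^{(g(q)+1)^2 2^N}$ different $q$-types. \qed
\end{proof}

\begin{theorem}\label{thm:elem}
If $\Delta$ has no leak and no fork, then $P$ is not universal for trees and $\Sat(\Delta,P)$ is
elementary.
\end{theorem}
\begin{proof}
Let $K(T)/{\sim}$ be a model. An unallocated vertex that is neither a target nor a root parameter
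can be split off its class, as this only adds an isolated location. By Lemma~\ref{lem:hit}, we may
thus assume that at most $s+w$ classes have more than one element.

Given $r$, take a tree with more than $s+w$ disjoint copies of the complete $m(r)$-ary tree of
height $d$, where $d$ and $m$ come from Lemma~\ref{lem:nofork}. If the model contained this tree at
scale $r$, one of the copies would avoid those classes and would lie in $K(T)$. So $P$ is not
universal for trees.

Now colour each class with more than one element by a unary predicate of its own. The
$(q+O(1))$-type of the coloured structure $K(T)$ determines the $q$-type of the quotient. Its
$3$-type, with the disequalities added as a relation, determines whether the colours describe a
fusion. Annotate each node $\alpha$ with its predicate and with these two types of $K(T_\alpha)$,
the parameters being constants. The second type has constantly many values. The first has
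elementarily many by Lemmas~\ref{lem:nofork} and~\ref{lem:types}, since constants can be replaced by
singleton predicates at the cost of $w$ in rank.

If a node and one of its descendants have the same annotation, then by (T2) we may replace the
larger subtree by the smaller. Hence a satisfiable sentence has a model whose derivation has
elementary height, and so elementary size. Exhaustive search finds it in elementary time. \qed
\end{proof}

\section{The Lower Bounds}

We now use the patterns to build large models. We cannot delete unwanted pointers from these models,
nor add colours to them. The relevant locations will instead be recognised by their \emph{in-degree},
the number of cells that point to them.

\subsection{Realising Graphs in Heaps}

Let $r,B\geq1$ and $\delta=B+r$. Given a model and a set $S$ of at most $w$ locations, a \emph{hub} is
a location outside $S$ of in-degree greater than $B$. A path is \emph{short} if it has length at most
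$r$ and avoids $S$. A \emph{link} is a short path between two distinct hubs that contains no other
hub. These notions are $\FO$-definable with $w$ parameters for $S$, which we may fill up with isolated
locations.

\begin{definition}\label{def:real}
A \emph{weighted graph} is a finite graph $W$ with oriented edges and with integers
$n_t\geq\delta(1+\deg t)$ for its vertices $t$. Trees are oriented away from their root. A
\emph{realisation} of $W$ is a model of $P$, a set $S$, and a map that places each hub \emph{over} a
vertex of $W$, such that:
\begin{compactenum}[(R1)]
\item a hub over $t$ has in-degree between $n_t$ and $Bn_t$;
\item the ends of each link lie over equal or adjacent vertices;
\item there is a hub $v_t$ over each $t$ and, for each edge from $t$ to $t'$, a short path from $v_t$
  to $v_{t'}$ whose hubs other than $v_t$ lie over $t'$. These paths form a subdivision of $W$.
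\end{compactenum}
\end{definition}

\begin{lemma}\label{lem:leak}
If $\Delta$ has a bridge (a leak), there are $r$ and $B$ such that every weighted graph (every weighted
tree) has a realisation with exactly one hub over each vertex.
\end{lemma}
\begin{proof}
Let $L$ be the loop and $A$ its predicate. It has a path of inner vertices, of some length $r\geq1$,
from an unallocated vertex $a$ to a vertex $e$. For a bridge $e$ is unallocated. For a leak $e$ is
allocated and $r=1$. Passing to a power of $L$, we may assume that its shift is the identity on its
domain. Let $Z$ be a derivation of $A$, and let $U$ be a context from a start predicate to $A$. Let $b$
be the total number of cells of $U$, $L$ and $Z$, and put $B=2b$.

Take $U[L^n[Z]]$ for a large $n$, and call $U$, $Z$ and the copies of $L$ its \emph{pieces}. Let $S$
consist of the parameters that are passed through all the copies. Every other vertex belongs to one
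piece or to two consecutive pieces, so its in-degree is at most $B$.

We form one class for each vertex $t$ of $W$, using copies of $L$ that are more than $r$ pieces apart.
In the case of a bridge, each edge from $t$ to $t'$ gets a copy, whose $a$ joins the class of $t$ and
whose $e$ joins the class of $t'$. In the case of a leak, each $t$ gets a copy, whose $e$ joins the
class of $t$ and whose $a$ joins the class of the parent of $t$, if any. In both cases we add the
vertices $a$ of further copies, until the class of $t$ has exactly $n_t$ unallocated members.

A class has at most one allocated member, and its members are inner vertices of different copies. No
disequality joins such vertices, so this is a fusion. The class of $t$ has in-degree between $n_t$ and
$b(n_t+1)$, which gives (R1), and there are no other hubs. The inner vertices of a link are not fused.
So its consecutive edges come from equal or consecutive pieces, and both its ends come from the same
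selected copy. This gives (R2). The copies of the path from $a$ to $e$ give (R3). \qed
\end{proof}

\begin{theorem}\label{thm:undec}
If $\Delta$ has a bridge, then $P$ is universal for graphs and $\Sat(\Delta,P)$ is undecidable.
\end{theorem}
\begin{proof}
Universality follows from (R3). For any model and any $S$, the hubs and links form a finite graph, and
by Lemma~\ref{lem:leak} every finite graph arises in this way. Given an $\FO$ sentence $\psi$ on graphs,
write a sentence saying that, for some $S$, this graph is nonempty and satisfies $\psi$. It holds in a
model of $P$ iff $\psi$ holds in a finite graph, which is undecidable by Trakhtenbrot's theorem
\cite{BGG97}. \qed
\end{proof}

\begin{lemma}\label{lem:fork}
If $\Delta$ has a fork, there are $r$ and $B$ such that every weighted tree has a realisation.
\end{lemma}
\begin{proof}
Let $(D,Z,I,i)$ be a fork with path $\pi$. We first simplify it, always writing $L$ for the current loop
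$D[\hole,Z]$. We use the following observation.
\begin{quote}
$(\dagger)$ If a context passes the parameters at positions $I$ unchanged from its root to its hole, it
can be inserted between the second hole of $D$ and $Z$ without breaking $\pi$.
\end{quote}
This holds because the parts of $\pi$ in $D$ and in $Z$ meet only at positions in $I$. Each of the
following four steps yields a fork.
\begin{compactenum}
\item Replace $D$ by $D[L^p[\hole],\hole]$, where the shift of $L^{p+1}$ is the identity on its domain,
  and enlarge $I$ to this domain.
\item Replace $D$ by $D[\hole,L[\hole]]$, using $(\dagger)$. The parameters of the second hole at
  positions outside $I$ are now not parameters of the root.
\item Put $D_1=D$ and $D_{n+1}=D[\hole,D_n[Z,\hole]]$. Each $D_n$ is a fork with the property obtained in
  step 2. Indeed, $\pi$ survives in $D_{n+1}[\hole,Z]$ by $(\dagger)$, and we continue it with the path of
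  $D_n$. If a vertex of $\pi$ is a parameter of the new second hole, it is a parameter of the root of
  $D_n$, so its position in that hole is in $I$. Now let $\tau$ map $j$ to $j'$ when the $j$-th parameter
  of the second hole of $D$ is the $j'$-th parameter of its root. For $D_n$ this map is $\tau^n$. Replace
  $D$ by a $D_n$ for which $\tau^n$ is the identity on its domain $G$. Then $G\subseteq I$ and $i\notin G$.
\item Replace $D$ by $D[L[\hole],\hole]$. The parameters of the first hole at positions outside $I$ are
  now not parameters of the second hole.
\end{compactenum}
At this point the root and both holes share their parameters at positions in $G$. The root and the first
hole also share those at positions in $I\setminus G$. No other parameter is shared.

Let $r$ be the length of $\pi$, and let $U$ be a context from a start predicate to the predicate of the
fork. Let $b$ be the total number of cells of $U$, $D$ and $Z$, and put $B=2b$. For each node $t$ of $W$ we
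build a derivation $Z_t$, from the leaves up. It is a \emph{chain} of $n_t$ copies of $D$, nested through
their first holes and ended by a copy of $Z$. If $t'$ is the $j$-th child of $t$, then the $(j\delta)$-th
copy is the \emph{host} of $t'$ and has $Z_{t'}$ in its second hole. The other second holes receive $Z$.
The model is the canonical structure of $U[Z_{t_0}]$, where $t_0$ is the root of $W$ and $U$ is its host.
The set $S$ consists of the parameters of $Z_{t_0}$ at positions in $G$. The \emph{pieces} are $U$ and the
copies of $D$ and $Z$.

For $j\in I\setminus G$, let $(t,j)$ be the $j$-th parameter of $Z_t$. It belongs to the host of $t$ and to
the pieces of the chain of $t$. Every other vertex outside $S$ belongs to one piece, or to two pieces of
which one fills a hole of the other, so it has in-degree at most $B$. Let $a_j$ be the number of cells of
$D$ that point to the $j$-th parameter of its root. The in-degree of $(t,j)$ lies between $a_jn_t$ and
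$a_jn_t+b$. So the hubs are the vertices $(t,j)$ with $a_j\geq1$. Placing them over $t$ gives (R1). Note
that $D$ does not allocate these parameters, since two nested copies would allocate them twice. Hence, if
$a_j=0$, the pointers incident with $(t,j)$ all lie in the host of $t$ and in the last piece of its chain.

Call two pieces adjacent if one fills a hole of the other, or if they are the host and the last piece of a
chain. The host and the chain of $t$ then form a cycle. These cycles are glued at hosts according to $W$,
and the remaining pieces are pendant copies of $Z$. Distinct hosts on a cycle are at distance at least
$\delta>r$. Consecutive edges of a link lie in equal or adjacent pieces, so a link cannot pass from one
host to another. This gives (R2).

Finally, let $v_t=(t,i)$. The first edge of $\pi$ lies in $D$, because $i\notin G$, so $a_i\geq1$ and $v_t$
is a hub. Let $t'$ be a child of $t$. By $(\dagger)$, the host of $t'$ and the last piece of its chain
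contain a copy of $\pi$ from $v_t$ to $v_{t'}$. Its vertices other than $v_t$ are existential variables of
these two pieces. So the copy avoids $S$, its hubs other than $v_t$ lie over $t'$, and different copies
meet only at their ends. This gives (R3). \qed
\end{proof}

\subsection{From Realisations to \Tower-Hardness}

A realisation may have several hubs over a node, so that it displays the tree along with partial copies of
its subtrees. We use a variant of the usual encoding of large numbers by trees (see \cite{FG04}) that is
insensitive to such copies.

For vertices $x,y$ of possibly different coloured directed graphs, let $x\preceq_0y$ if they have the same
colour. Let $x\preceq_{j+1}y$ if they have the same colour and each successor of $x$ is $\preceq_j$ some
successor of $y$. These relations are reflexive and transitive, and $x\preceq_jh(x)$ for every
colour-preserving homomorphism $h$. Within one graph, $\preceq_j$ is defined by an $\FO$ formula of size
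polynomial in $j$ and the number of colours.

\begin{proposition}\label{prop:codes}
For each $n$ there are at least $\tow(n)$ coloured trees of height $n$ whose roots are pairwise
$\preceq_n$-incomparable. They use $n+6$ colours, each at a single depth, and for $n\geq1$ their roots have
the same colour.
\end{proposition}
\begin{proof}
Start with six one-node trees of different colours. Given $2m$ incomparable trees, split them into $m$
pairs. Form the $2^m$ trees whose root has a new colour and whose immediate subtrees are one member of each
pair. These trees are again incomparable. By induction, there are at least $2(\tow(n)+2)$ trees at stage
$n$. \qed
\end{proof}

\begin{theorem}\label{thm:hard}
If $\Delta$ has a leak or a fork, then $P$ is universal for trees and $\Sat(\Delta,P)$ is \Tower-hard.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:leak} and~\ref{lem:fork}, all weighted trees have realisations, for suitable $r$ and
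$B$. This gives universality.

Consider a problem in \Tower. Trakhtenbrot's encoding of computations \cite{BGG97} turns an instance, in
elementary time, into a number $n\geq1$ and an $\FO$ sentence $\psi$ over one binary relation $R$. For a
positive instance, $\psi$ has a model with at most $\tow(n)$ elements. For a negative one, it has no finite
model.

We represent a structure $(V,R)$ with $|V|\leq\tow(n)$ by a coloured tree $\Theta$. Give the elements of $V$
distinct \emph{codes} among the trees of Proposition~\ref{prop:codes}. The root of $\Theta$ has a child for
each pair $(a,b)\in V^2$, coloured $+$ if $R(a,b)$ holds and $-$ otherwise. This child has two children,
coloured \emph{left} and \emph{right}. Below them we put the codes of $a$ and $b$, respectively. The colours
can be numbered $1,\dots,c$ with $c=O(n)$, and each colour has a fixed depth.

Let $N_\gamma=3\delta(B+1)^\gamma$. Say that a hub has colour $\gamma\leq c$ if its in-degree lies in
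$[N_\gamma,N_{\gamma+1})$, and that it is \emph{big} if its in-degree is at least $N_{c+1}$. Its \emph{shade}
is its colour or ``big''. Let $\mathit{step}(x,y)$ say that some short path from $x$ to $y$ has all its hubs,
other than $x$, of the shade of $y$. Let $E(x,y)$ say that $x$ and $y$ have colours of depths $j$ and $j+1$,
for some $j$, and that $\mathit{step}(x,z)\wedge\mathit{step}(z,y)$ holds for some big hub $z$. These $\FO$
formulae have size exponential in $n$. In any model and for any $S$, they define a finite coloured directed
graph $\Gamma$.

We interpret a structure in $\Gamma$, writing $\preceq$ for $\preceq_n$. Its domain consists of the
$\preceq$-maximal vertices among those with the colour of depth $3$. Equality is interpreted as
$\preceq$-equivalence. The relation $R(x,y)$ holds if some vertex of colour $+$ has a left and a right
successor, which have successors $x'$ and $y'$ respectively, with $x\preceq x'$ and $y\preceq y'$. This
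relation respects the equivalence. Let $\varphi$ say that, for some $S$, the interpreted structure is nonempty
and satisfies $\psi$. It is computable in elementary time. If $\varphi$ holds in a model of $P$, then $\psi$
has a finite model.

Conversely, let $(V,R)\models\psi$ with $|V|\leq\tow(n)$. Obtain $W$ from $\Theta$ by inserting a new node
$t^\circ$ below each node $t$, which takes over the children of $t$. A node of colour $\gamma$ gets the weight
$N_\gamma$, and each $t^\circ$ gets an admissible weight of at least $N_{c+1}$. Take a realisation of $W$. By
(R1), hubs over $t$ have the colour of $t$, and hubs over $t^\circ$ are big.

Adjacent nodes of $W$ have different shades. So by (R2), if $\mathit{step}(x,y)$ holds for hubs of different
shades, they lie over adjacent nodes. The neighbours of $t^\circ$ are $t$ and its children in $\Theta$. Hence
the map $h$ that sends a coloured hub to the node it lies over is a homomorphism from $\Gamma$ to $\Theta$. By
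(R3), the map $\iota:t\mapsto v_t$ is a homomorphism from $\Theta$ to $\Gamma$.

Let $u$ be the root of a code in $\Theta$. If $\iota(u)\preceq y$, then
$u\preceq\iota(u)\preceq y\preceq h(y)$. So $u$ and $h(y)$ carry the same code, and
$y\preceq h(y)\preceq u\preceq\iota(u)$. Thus $\iota(u)$ is maximal. Since $x\preceq\iota(h(x))$, every element
of the domain is equivalent to some $\iota(u)$. Moreover, $\iota(u)$ and $\iota(u')$ are equivalent iff $u$ and
$u'$ carry the same code. The map $h$ sends witnesses of $R(\iota(u),\iota(u'))$ to a node of colour $+$ above
these two codes, and $\iota$ turns such a node into witnesses. The interpreted structure is therefore isomorphic
to $(V,R)$, and $\varphi$ holds. \qed
\end{proof}

\section{The Classification}

\begin{theorem}\label{thm:main}
Let $k\geq1$, let $\Delta$ be any system of inductive rules over $k$ selectors, and let $P$ be one of its
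predicates. Exactly one of the following holds, and it is decidable which.
\begin{compactenum}
\item $P$ is not universal for trees, and $\Sat(\Delta,P)$ is elementary.
\item $P$ is universal for trees, its models have bounded treewidth, and $\Sat(\Delta,P)$ is \Tower-complete.
\item $P$ is universal for graphs, its models have unbounded treewidth, and $\Sat(\Delta,P)$ is undecidable.
\end{compactenum}
\end{theorem}
\begin{proof}
The three cases exclude each other. Normalise $\Delta$ by Proposition~\ref{prop:normal}, and test for the
patterns by Proposition~\ref{prop:meta}. If there is a bridge, Theorem~\ref{thm:undec} gives case 3, since
subdivisions of large cliques have large treewidth. If there is a leak or a fork but no bridge,
Proposition~\ref{prop:tw} and Theorems~\ref{thm:dec} and~\ref{thm:hard} give case 2. Otherwise
Theorem~\ref{thm:elem} gives case 1. \qed
\end{proof}

The decidability frontier is the same for much richer assertions.

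\begin{corollary}
Consider the $\SL^k$ formulae in which $\wand$ occurs only inside quantifier-free subformulae, while $*$,
negation and quantifiers are nested freely. Their satisfiability on the models of $P$ is decidable iff these
models have bounded treewidth, and it is then in \Tower. The same holds for $\MSO$.
\end{corollary}
\begin{proof}
These formulae include the prenex ones. They translate into $\MSO$ in elementary time: represent the current
subheap by a set of cells, translate $*$ by a partition of this set, and apply Lemma~\ref{lem:test} to the
quantifier-free subformulae. Theorems~\ref{thm:dec} and~\ref{thm:main} give the result. \qed
\end{proof}

The restriction on $\wand$ cannot be dropped, even for the predicate that defines only the empty heap. A formula
$\varphi$ is satisfiable iff $\emp\wedge\neg(\varphi\wand\neg\top)$ is, and satisfiability in full $\SL^1$ is
undecidable \cite{BDL12}.

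\section{Conclusion}

On every inductively defined data structure, satisfiability of prenex Separation Logic is elementary,
\Tower-complete or undecidable. The case depends only on whether the models contain all trees, or all graphs, at
some fixed scale, and it can be computed from the rules. The contrast between one and two selectors found in
\cite{EIPa,EIPb} is the contrast between a leak and a bridge. We have not determined the exact number of
exponentials in the elementary case. The corresponding classifications for finite universes and for the prefix
$\exists^*\forall^*$ are also left open.

\begin{thebibliography}{99}

\bibitem{BGG97} E.~B\"orger, E.~Gr\"adel, Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{BBIZ} M.~Bozga, L.~Bueri, R.~Iosif, F.~Zuleger. The treewidth boundedness problem for an inductive separation logic of relations. arXiv:2310.09542.

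\bibitem{BIZ25} M.~Bozga, R.~Iosif, F.~Zuleger. Iterating non-aggregative structure compositions. arXiv:2510.06019.

\bibitem{BDL12} R.~Brochenin, S.~Demri, E.~Lozes. On the almighty wand. \emph{Information and Computation} 211, 2012.

\bibitem{BIZ24} L.~Bueri, R.~Iosif, F.~Zuleger. Effective MSO-definability for tree-width bounded models of an inductive separation logic of relations. arXiv:2402.16150.

\bibitem{CE12} B.~Courcelle, J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{EF95} H.-D.~Ebbinghaus, J.~Flum. \emph{Finite Model Theory}. Springer, 2nd edition, 1999.

\bibitem{EIPa} M.~Echenim, R.~Iosif, N.~Peltier. The complexity of prenex separation logic with one selector. arXiv:1804.03556.

\bibitem{EIPb} M.~Echenim, R.~Iosif, N.~Peltier. On the expressive completeness of Bernays-Sch\"onfinkel-Ramsey separation logic. arXiv:1802.00195.

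\bibitem{Esp97} J.~Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. \emph{Fundamenta Informaticae} 31, 1997.

\bibitem{FG04} M.~Frick, M.~Grohe. The complexity of first-order and monadic second-order logic revisited. \emph{Annals of Pure and Applied Logic} 130, 2004.

\bibitem{Gai82} H.~Gaifman. On local and non-local properties. In \emph{Logic Colloquium '81}, North-Holland, 1982.

\bibitem{GPSST} J.~Gajarsk\'y, M.~Pilipczuk, M.~Soko{\l}owski, G.~Stamoulis, S.~Toru\'nczyk. Elementary first-order model checking for sparse graphs. \emph{TheoretiCS}, 2026. arXiv:2401.16230.

\bibitem{IRS13} R.~Iosif, A.~Rogalewicz, J.~Simacek. The tree width of separation logic with recursive definitions. In \emph{CADE}, 2013.

\bibitem{IZ23} R.~Iosif, F.~Zuleger. Expressiveness results for an inductive logic of separated relations. In \emph{CONCUR}, 2023.

\bibitem{IO01} S.~Ishtiaq, P.~O'Hearn. BI as an assertion language for mutable data structures. In \emph{POPL}, 2001.

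\bibitem{Mak04} J.~A.~Makowsky. Algorithmic uses of the Feferman-Vaught theorem. \emph{Annals of Pure and Applied Logic} 126, 2004.

\bibitem{Pap81} C.~H.~Papadimitriou. On the complexity of integer programming. \emph{Journal of the ACM} 28, 1981.

\bibitem{Rey02} J.~C.~Reynolds. Separation logic: a logic for shared mutable data structures. In \emph{LICS}, 2002.

\bibitem{Schmitz16} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Transactions on Computation Theory} 8, 2016.

\bibitem{Seese91} D.~Seese. The structure of the models of decidable monadic theories of graphs. \emph{Annals of Pure and Applied Logic} 53, 1991.

\bibitem{TW68} J.~W.~Thatcher, J.~B.~Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. \emph{Mathematical Systems Theory} 2, 1968.

\bibitem{VSS05} K.~N.~Verma, H.~Seidl, T.~Schwentick. On the complexity of equational Horn clauses. In \emph{CADE}, 2005.

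\end{thebibliography}

\end{document}
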